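# Exact Stability Limit of Armchair Single-Walled Carbon Nanotubes Under Uniaxial Strain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of the $(n,n)$ carbon nanotube under axial load is determined analytically for an energy of bond-stretching and angle-bending terms, with all atomic displacements allowed. In tension the limit of stability is given by a closed equation that does not involve the tube length. The limit comes before the maximum of the stress–strain curve: the tube gives way by axial shear, with alternation of its bond lengths. The hypotheses are explicit inequalities, verified for a standard Morse force field for every $n\ge10$. For the $(10,10)$ tube the limiting strain is 0.251. In compression the critical strain of a wide tube of $N\ge n$ periods is of order $\min(n^{-2},n^2/N^2)$, or of order $\min(n^{-1},n^2/N^2)$ if the bond angles are prestressed.

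---

Single-walled carbon nanotubes (SWNTs) carry very large axial strains, and much larger ones in tension than in compression. Dereli and Özdoğan [1] found by tight-binding molecular dynamics that a 400-atom $(10,10)$ tube survives an elongation of 0.22 but a contraction of only 0.07. Stress–strain curves have since been obtained from first principles [2] and from analytical molecular mechanics [3,4], the ideal strength being read from their maximum. That maximum is the limit of stability only if no displacement of lower symmetry becomes soft first. Proofs of stability are available for wide zigzag tubes under a small, unquantified stretch [5], and for particular unloaded tubes by computer [6]. In this study stability is proved for armchair tubes over the whole elastic range in tension, and the end of that range is located exactly.

---

An $(n,n)$ tube consists of $2n$ zigzag chains parallel to the axis, joined by cross bonds. We take $N\ge1$ axial periods ($4nN$ atoms), with periodic boundary conditions at fixed length and a fixed bond graph. The energy is that of Refs. [3–5,7],

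$$
E_{\rm tot}=\sum_{\rm bonds}v(\ell)+\sum_{\rm angles}w(\theta),\tag{1}
$$

with twice continuously differentiable potentials. An equilibrium is *stable* if its Hessian is positive definite apart from translations and the rotation about the axis. It is then a strict local minimum up to rigid motions. It is *unstable* if the Hessian has a negative eigenvalue.

In the symmetric state the cross bonds have length $r_0$ and are perpendicular to the axis. The chain bonds have length $r$ and make an angle $\eta$ with the cross-sectional plane. Put

$$
s=\sin\eta,\qquad c=\cos\eta,\qquad t=\tan\eta,\qquad \psi=\pi/2n .
$$

The period is $2rs$, and the tube projects onto a $4n$-gon with exterior angles $\psi$. Each atom has one bond angle $2\eta$ and two angles $\theta_0$, where $\cos\theta_0=-c\cos\psi$. With $m=-w'(\theta_0)/\sin\theta_0$, equilibrium under the axial force $2nF$ requires

$$
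v'(r_0)=0,\qquad v'(r)=Fs,\qquad w'(2\eta)+ms\cos\psi=\tfrac12Frc .\tag{2}
$$

The results involve the following quantities, all of which are energies:

$$
\begin{gathered}
f=rv'(r),\qquad h=r^2t^2v''(r),\qquad \Delta=f-h,\qquad k=w''(2\eta),\qquad k_0=\tfrac12r^2s^2v''(r_0),\\
\mu=2mc\cos\psi,\qquad \nu=\frac{\mu t^2}{\cos^2\psi},\qquad \alpha=\frac{2s^2\,[w''(\theta_0)-\mu/2]}{\sin^2\theta_0},\\
\gamma=\alpha\sin^2\psi,\qquad \Gamma=\gamma\Big(1-\frac{\gamma}{\alpha+\mu}\Big).
\end{gathered}\tag{3}
$$

Two conditions will be used. The first says that the angular prestress is smaller than the stiffnesses:

$$
\nu<\min(k,h).\tag{H1}
$$

The second says that the tube is not too narrow:

$$
\gamma<\mu,\qquad
L:=\alpha\sin\psi+8\gamma+\frac{9\gamma^2}{\nu}+\frac{\alpha^2\tan^2\psi}{k_0}\;<\;L_*:=\frac{f(4k-\nu)-\nu^2}{f+4k+\nu}.\tag{H2}
$$

**Theorem 1.** *Let $n\ge5$. Consider a solution of (2) with $F\ge0$, $r\ge r_0$, $1\le t\le5/2$ and $k_0,\alpha,\mu>0$. For every $N$:*

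*(a) if $\Delta>\Gamma$, the tube is unstable;*

*(b) if $\Delta\le0$ and (H1) holds, the tube is stable;*

*(c) if $0<\Delta<\Gamma$ and (H1) and (H2) hold, the tube is stable.*

The limit of stability is therefore

$$
\boxed{\,rv'(r)-r^2v''(r)\tan^2\eta=\Gamma\,}\tag{4}
$$

where $\Gamma=O(n^{-2})$. Condition (H2) is automatic for large $n$ whenever the limiting flat state with $\Delta=0$ satisfies the other hypotheses, since $\gamma$ and $L$ then tend to zero while $\mu$ and $L_*$ stay positive.

---

The proof begins with an exact expression for the Hessian. Orient every bond counterclockwise about the axis. Describe it by its length $\ell$, its elevation above the cross-sectional plane, and the azimuth $\varphi$ of its projection. Each atom has a cross bond, a rising bond and a falling bond, labelled $0,+,-$, with elevations $\eta_0,\eta_\pm$. Let $\epsilon=1$ if the cross bond arrives at the atom and $\epsilon=-1$ if it leaves. With the turning angles $\psi_\pm=\epsilon(\varphi_\pm-\varphi_0)$, the three bond angles satisfy

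$$
\begin{aligned}
\cos\theta_{0\pm}&=-\cos\eta_0\cos\eta_\pm\cos\psi_\pm-\sin\eta_0\sin\eta_\pm,\\
\cos\theta_{+-}&=\cos\eta_+\cos\eta_-\cos(\psi_+-\psi_-)+\sin\eta_+\sin\eta_- .
\end{aligned}\tag{5}
$$

Two sums over atoms do not change under small displacements. The sum of $\ell_+\sin\eta_+-\ell_-\sin\eta_-$ is fixed by the tube length. The sum of $\psi_++\psi_-$ is fixed because the turning angles around each armchair ring add up to $2\pi$. (Angle sums around the tube are also central to Refs. [5,7].) Up to a constant, $E_{\rm tot}$ is thus the sum over atoms of

$$
G=\tfrac12\sum v(\ell)+\sum w(\theta)-\tfrac F2(\ell_+\sin\eta_+-\ell_-\sin\eta_-)-mc\sin\psi\,(\psi_++\psi_-).
$$

By (2), $G$ is stationary in all eight of its arguments. The symmetric state is therefore an equilibrium, and its Hessian is the sum of the Hessians $Q$ of $G$, evaluated on the first-order variations. Write these variations as

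$$
\delta\ell_0=rs\,a,\quad \delta\eta_0=b,\quad \delta\ell_\pm=rt(u\pm u'),\quad \delta\eta_\pm=y\pm x,\quad \delta\psi_\pm=t(p\pm\chi),
$$

and set $\tau=u-x$ and $d=b-y\cos\psi-\chi\sin\psi$. Expanding (5) to second order gives

$$
\begin{aligned}
Q={}&k_0a^2+f\,[\tau^2+(u'-y)^2+\chi^2]-\Delta(u^2+u'^2)+4kx^2\\
&+\alpha\,[(x\cos\psi+p\sin\psi)^2+d^2]+\mu M,\\
M={}&x^2+y^2+b^2-\frac{2by}{\cos\psi}+t^2\,[p^2-2\tan\psi\,(xp+y\chi)].
\end{aligned}\tag{6}
$$

Here the last equation of (2) has been used to combine the two prestress contributions $2w'(2\eta)t\chi^2$ and $\mu t^2\chi^2$ into $f\chi^2$.

We next pass to Bloch waves, as in the symmetry-adapted phonon analysis of Ref. [8]. Assign the angular position $2j\psi$ to chain $j$, and $(2j+1)\psi$ to the cross bonds that follow it. A bond at angular position $\vartheta$, with its midpoint at height $\zeta$, carries the phase $\exp i(q\vartheta+2\kappa\zeta/rs)$. Up to complex conjugation, all waves are obtained from

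$$
\kappa\in\frac{\pi}{2N}\mathbb Z,\qquad |\kappa|\le\frac\pi4,\qquad \omega=q\psi,\qquad q=0,1,\dots,n .
$$

The amplitudes of $(\delta\ell,\delta\eta,\delta\varphi)$ are written $(rsA,\,B,\,it\Phi_0)$ on cross bonds and $\big(rt(U\pm U'),\,Y\pm X,\,it(\Phi\pm\Xi)\big)$ on chain bonds. At an atom with $\epsilon=1$ we then have

$$
\begin{aligned}
&a=Ae^{-i\omega},&&b=Be^{-i\omega},\\
&u=U\cos\kappa+iU'\sin\kappa,&&u'=U'\cos\kappa+iU\sin\kappa,\\
&x=X\cos\kappa+iY\sin\kappa,&&y=Y\cos\kappa+iX\sin\kappa,\\
&\chi=-\Phi\sin\kappa+i\Xi\cos\kappa,\quad&&p=-(\Xi\sin\kappa+\Phi_0\sin\omega)+i(\Phi\cos\kappa-\Phi_0\cos\omega).
\end{aligned}\tag{7}
$$

At an atom with $\epsilon=-1$ the coefficients are conjugated. It is therefore enough to study the Hermitian extension of (6) on (7), with real amplitudes.

Put $T=U-X$, $T'=U'-Y$ and $\lambda=r_0/rs$. In units of $rs$, the tangential, normal and axial increments of a cross bond are $(A,\ i\lambda t\Phi_0,\ \lambda B)$. Those of a chain bond are $\big(T\pm T',\ i(\Phi\pm\Xi),\ tU'+Y/t\pm(tU+X/t)\big)$. The frames of the two chains bordering a hexagon are rotated by $\pm\psi$ from the frame of its cross bonds. Closure of the hexagon gives

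$$
A\sin\kappa\cos\kappa=\cos\psi\,(T'\cos\kappa\sin\omega-T\sin\kappa\cos\omega)-\sin\psi\,(\Xi\cos\kappa\cos\omega+\Phi\sin\kappa\sin\omega),\tag{8}
$$

$$
\lambda t\Phi_0\sin\kappa\cos\kappa=\cos\psi\,(\Xi\cos\kappa\sin\omega-\Phi\sin\kappa\cos\omega)-\sin\psi\,(T'\cos\kappa\cos\omega+T\sin\kappa\sin\omega),\tag{9}
$$

$$
\lambda B\sin\kappa\cos\kappa=(tU+X/t)\cos\kappa\sin\omega-(tU'+Y/t)\sin\kappa\cos\omega .\tag{10}
$$

For $\kappa\ne0$, every solution of (8)–(10) comes from a displacement, because the sums of the increments along a chain and around a ring then vanish. For $\kappa=0$, the fixed period imposes $T'=\Xi=tU+X/t=0$. For $q=0$, closure of a ring along the axis gives

$$
\lambda B\cos\kappa+tU'+Y/t=0 .\tag{11}
$$

*Proof of (a).* Take $\kappa=0$, $q=1$, $U'=Y=1$, $B$ arbitrary, and all other amplitudes zero. This is an admissible displacement in which each column of atoms slides along the axis. Equation (6) gives

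$$
Q=-\Delta+\alpha\,[(B-\cos^2\psi)^2+\sin^2\psi\cos^2\psi]+\mu(B-1)^2 .
$$

With $\beta=\alpha\mu/(\alpha+\mu)$, the minimum over $B$ is

$$
-\Delta+\alpha\sin^2\psi\cos^2\psi+\beta\sin^4\psi=\Gamma-\Delta .\qquad\square
$$

In this mode the cross sections tilt while the axis stays fixed, and the bonds of each chain become alternately longer and shorter.

---

The difficulty in (b) and (c) is the indefinite prestress term $M$. Substituting (7), the terms in $\Phi$ and $\Xi$ cancel from $\mathrm{Re}(\bar xp+\bar y\chi)$. With $Y_1=Y\cos\kappa\cos\omega-X\sin\kappa\sin\omega$ and $g=B-Y_1/\cos\psi$, what remains is

$$
M=g^2+\Big[X^2+Y^2-\frac{Y_1^2}{\cos^2\psi}\Big]+t^2\big[\,|p|^2+2\tan\psi\;\Phi_0\,\mathrm{Im}(xe^{i\omega})\big].\tag{12}
$$

To control $\Phi_0$, multiply (9) by $\tan\kappa$ and eliminate $\Xi\sin\kappa$ and $\Phi$ in favour of $p$. With $\Lambda^2=\sin^2\omega+\tan^2\kappa\cos^2\omega$,

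$$
\begin{aligned}
\Phi_0(\lambda t\sin^2\kappa+\Lambda^2\cos\psi)={}&-\cos\psi\,(\sin\omega\,\mathrm{Re}\,p+\tan^2\kappa\cos\omega\,\mathrm{Im}\,p)\\
&-\sin\psi\,(\cos\omega\,\mathrm{Im}\,\tau+\tan^2\kappa\sin\omega\,\mathrm{Re}\,\tau).
\end{aligned}
$$

Since $|\tan\kappa|\le1$, it follows that whenever $\Lambda>0$,

$$
|\Phi_0|\le\frac{|p|}{\Lambda}+\frac{|\tau|\tan\psi}{\Lambda^2}.\tag{13}
$$

Write $P=|p|\cos\psi$, $\hat U=U'\cos\kappa$, $\hat T=T'\cos\kappa$, $\hat Y=Y\cos\kappa$ and $g_0=B-\hat Y$.

**Lemma.** *Let $n\ge5$, $1\le t\le5/2$ and $\mu>0$. For $q\ge1$,*

$$
\mu M\ge\mu g^2+\nu\,(P^2-2|x|P-2|x||\tau|).\tag{14}
$$

*For $q=0$,*

$$
\mu M\ge\tfrac12\mu g_0^2+\nu\,(P^2-2|x|P)-\nu\min(\tfrac12\hat T^2,\hat U^2).\tag{15}
$$

*For every $q$, if $A=u=x=p=d=0$, the displacement is a rigid motion.*

*Proof.* Let $q\ge1$. By the Cauchy–Schwarz inequality,

$$
Y_1^2\le\tfrac12(1+\cos2\kappa\cos2\omega)(X^2+Y^2)\le\cos^2\psi\,(X^2+Y^2).
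$$

The first bracket in (12) is therefore nonnegative. Inserting (13), with $\Lambda\ge\sin\psi$, into the second bracket gives (14).

Let $q=0$. Equation (9) now reads

$$
\Phi_0\sin\kappa\,(\lambda t\cos^2\kappa+\cos\psi)=-\cos\psi\sin\kappa\,\mathrm{Im}\,p-\sin\psi\,T'\cos^2\kappa .\tag{16}
$$

Hence $M\ge g_0^2+t^2(|p|^2-2|x||p|\tan\psi)-\mathcal R$, where

$$
\mathcal R=2(\sec\psi-1)B\hat Y+2t^2\rho\,\hat Y\hat T,\qquad 0\le\rho\le\tan^2\psi<0.106,\qquad 2(\sec\psi-1)<0.103 .
$$

With $\lambda'=\lambda\cos^2\kappa$, Eq. (11) takes either of the forms

$$
\lambda'g_0+(\lambda'+t^{-1}+t)\hat Y+t\hat T=0,\qquad \lambda'g_0+(\lambda'+t^{-1})\hat Y+t\hat U=0 .\tag{17}
$$

The first form gives $|\hat Y|,|B|\le|g_0|+|\hat T|$ and $\hat Y\hat T\le|g_0\hat T|$. Therefore

$$
\mathcal R\le0.206\,(g_0^2+\hat T^2)+\tfrac14g_0^2+0.045\,t^4\hat T^2\le\tfrac12g_0^2+\tfrac12t^2\hat T^2 .
$$

The second form gives $|\hat Y|,|B|\le|g_0|+t^2|\hat U|$. Also $\hat Y\hat T=\hat Y(\hat U-\hat Y)\le\hat U^2/4$. Therefore

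$$
\mathcal R\le0.103\,(4g_0^2+\tfrac43t^4\hat U^2)+0.053\,t^2\hat U^2\le\tfrac12g_0^2+t^2\hat U^2 .
$$

These two bounds prove (15).

For the last statement, suppose first that $\kappa\ne0$. Then $u=x=0$ gives $U=U'=X=Y=0$, and (13) gives $\Phi_0=0$. From $p=0$ we get $\Phi=\Xi=0$, and from $d=0$ we get $B=0$.

Suppose instead that $\kappa=0$. Then $U=X=T'=\Xi=0$ and $Be^{-i\omega}=Y\cos\psi$. This forces $B=Y=U'=0$, directly if $q\ge1$ and through (11) if $q=0$. Finally, $p=0$ leaves only $\Phi=\Phi_0$ at $q=0$, which is the rotation about the axis. $\square$

*Proof of (b).* Here $f$ and $|\Delta|$ are nonnegative, with sum $h$. We have both

$$
2|x||\tau|\le|\tau|^2+|x|^2\qquad\text{and}\qquad 2|x||\tau|\le|u|^2+3|x|^2 .
$$

Averaging these with weights $f/h$ and $|\Delta|/h$ gives

$$
2\nu|x||\tau|\le\frac\nu h\big(f|\tau|^2+|\Delta||u|^2\big)+3\nu|x|^2 .
$$

In the same way, the last term of (15) is at most $(\nu/h)(f|u'-y|^2+|\Delta||u'|^2)$ in magnitude. For every $q$, the Lemma then yields

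$$
\begin{aligned}
Q\ge{}&k_0A^2+\alpha|d|^2+4(k-\nu)|x|^2+\nu(P-|x|)^2\\
&+\Big(1-\frac\nu h\Big)\Big[f\big(|\tau|^2+|u'-y|^2\big)+|\Delta|\big(|u|^2+|u'|^2\big)\Big].
\end{aligned}\tag{18}
$$

By (H1) every term is nonnegative, and $Q=0$ forces $A=d=x=p=u=0$. $\square$

*Proof of (c).* Put $z=|\tau|+|x|$, so that $|u|\le z$. Since $0<\Delta<\Gamma<\gamma$ and $|\kappa|\le\pi/4$,

$$
\Delta(|u|^2+|u'|^2)\le\Delta\hat U^2+2\gamma z^2 .\tag{19}
$$

Minimizing at fixed $z$ gives

$$
f|\tau|^2+(4k-\nu)|x|^2-2\nu|x||\tau|\ge L_*z^2 .\tag{20}
$$

It remains to compensate the term $\Delta\hat U^2$.

Let $q\ge1$ and $D=de^{i\omega}$. Eliminating $\Xi$ by (8) gives

$$
\mathrm{Im}\,D=-\hat U\cos\psi\sin\omega+W\sin\kappa,\qquad W=A\cos\kappa+(T-X)\cos\psi\cos\omega+2\Phi\sin\psi\sin\omega .
$$

For $q=1$ the same elimination also gives

$$
\mathrm{Re}\,D-g=\hat U\sin^2\psi-W'\sin\kappa\tan\psi,\qquad W'=A\cos\kappa+T\cos^2\psi+X\sin^2\psi-\Phi\cos2\psi .
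$$

We use $\alpha(\mathrm{Re}\,D)^2+\mu g^2\ge\beta(\mathrm{Re}\,D-g)^2$ and discard the squares of $W$ and $W'$. For $q=1$ this leaves

$$
\alpha|d|^2+\mu g^2\ge\Gamma\hat U^2-2\hat U\sin\kappa\tan\psi\,(\alpha W\cos^2\psi+\beta W'\sin^2\psi).
$$

For $q\ge2$ we use $(\mathrm{Im}\,D)^2\ge2\xi\,\mathrm{Im}\,D-\xi^2$ with $\xi=-\hat U\sin\psi\cos\psi$. Since $\sin\omega\ge\sin2\psi$ and $(4\cos\psi-1)\cos^2\psi\ge1$,

$$
\alpha|d|^2\ge\gamma\hat U^2-2\alpha\hat UW\sin\kappa\sin\psi\cos\psi .
$$

Now $\hat U\sin\kappa=\cos\kappa\,\mathrm{Im}\,u$ and $0<\beta<\alpha$. Collecting coefficients, both cases give

$$
\alpha|d|^2+\mu g^2\ge\Gamma\hat U^2-2|\mathrm{Im}\,u|\Big[\alpha|A|\tan\psi+\alpha\sin\psi\,\big(|\mathrm{Re}\,\tau|+|\mathrm{Re}\,x|\big)+2\gamma|\Phi\cos\kappa\sin\omega|\Big].\tag{21}
$$

Minkowski's inequality shows that $2|\mathrm{Im}\,u|(|\mathrm{Re}\,\tau|+|\mathrm{Re}\,x|)\le z^2$. From $\Phi\cos\kappa=\mathrm{Im}\,p+\Phi_0\cos\omega$ and (13),

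$$
|\Phi\cos\kappa\sin\omega|\le\frac{\sqrt2P+|\tau|}{\cos\psi}\le\tfrac32(P+|\tau|).
$$

Combining (6), (14), (19) and (21), we obtain

$$
\begin{aligned}
Q\ge{}&(\Gamma-\Delta)\hat U^2+f|\tau|^2+4k|x|^2-2\nu|x||\tau|-(2\gamma+\alpha\sin\psi)z^2-6\gamma z|\tau|\\
&+\big[k_0A^2-2\alpha z|A|\tan\psi\big]+\big[\nu P^2-2(\nu|x|+3\gamma z)P\big].
\end{aligned}
$$

Minimizing the two brackets over $|A|$ and $P$, and applying (20), gives

$$
Q\ge(\Gamma-\Delta)\hat U^2+(L_*-L)z^2 .
$$

If $Q=0$, then $u=u'=x=0$. Equations (6) and (14) then force $A=p=d=0$, and the Lemma applies.

Let $q=0$. Since $\lambda\le\sqrt2$, the first form of (17) gives $|\hat U|\le|g_0|/2+|\hat T|$, and so $\hat U^2\le g_0^2/2+2\hat T^2$. By (15), (19) and (20),

$$
Q\ge k_0A^2+\alpha|d|^2+\nu(P-|x|)^2+(L_*-2\gamma)z^2+\tfrac12(\mu-\Delta)g_0^2+(f-\tfrac12\nu-2\Delta)\hat T^2 .
$$

All coefficients are positive, because $\Delta<\gamma<\mu$, $f>h>\nu$ and $f\ge L_*>8\gamma$. The Lemma applies once more. $\square$

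---

The stress–strain curve follows from the symmetric part of (6). This is the form $hu^2-2fux+(f+J)x^2$, where $J=4k+\alpha\cos^2\psi+\mu$. Since $\delta\ln(rs)=tu+x/t$, the tangent stiffness per chain is

$$
\frac{dF}{d\ln(rs)}=\frac{fJ-\Delta(f+J)}{rs\,[(f+J)t^2+2f+h/t^2]} .\tag{22}
$$

The load reaches its maximum at $\Delta=fJ/(f+J)$. Under (H2),

$$
\Gamma<L<L_*\le\frac{4kf}{f+4k}<\frac{fJ}{f+J}.
$$

*The tube therefore loses stability while its stress–strain curve is still rising.*

We now verify the hypotheses for the force field of Belytschko *et al.* [9], omitting its small sextic angle term:

$$
v=D_e(1-E)^2,\qquad E=e^{-\beta_0(r-r_0)},\qquad w=\tfrac12k(\theta-2\pi/3)^2 .
$$

The parameters are $D_e=3.764$ eV, $\beta_0=2.625$ Å$^{-1}$, $r_0=1.39$ Å and $k=5.617$ eV.

**Corollary.** *For this force field, every $n\ge10$ and every $N$, the symmetric tube is stable from zero load up to the first root of (4). It is unstable wherever $\Delta>\Gamma$ on the branch $1/2\le E\le1$.*

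*Proof.* Energies are in eV. On this branch

$$
f=2D_e\beta_0r\,E(1-E),\qquad h=2D_e(t\beta_0r)^2E(2E-1),
$$

and $f$ increases with $r$ from 0 to less than 8.18. Put $e=\eta-\pi/3$, $e_0=2\pi/3-\theta_0$ and $j=s\cos\psi/\sin\theta_0$. For $t\ge1$ and $n\ge10$ we have $0.97\le j\le1$ and $0<e_0-e\le(1-\cos\psi)/t\le0.01232/t$. Equations (2) and (3) become

$$
2e+je_0=\frac{f}{2kt},\qquad \nu\cos^2\psi=2kt\,je_0 .
$$

On $[\pi/4,\pi/2)$ the left side of the first equation increases with $\eta$, the right side does not, and their difference changes sign. There is thus one root for each $r$. At this root $e_0>0$, $e\ge-0.0042$ and $et\le0.246$. Hence $1.7<t<2.3$ and $\mu>0$. Comparing $e$ with $e_0$ in the two equations gives

$$
\frac{f}{3.07}\le\nu\le\frac{f+0.28}{2.92}<2.9 .
$$

It follows that $0<\alpha\le2k$ and $\gamma\le0.276$.

Suppose that $\Delta\le\Gamma$. If $f\ge1$, then $h\ge f-0.28>\nu$. If $f<1$, then $E>0.9$ and $h>200$. Thus (H1) holds.

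If also $\Delta>0$, then $t^2\beta_0r(2E-1)<1-E$, which gives $E<0.523$. Consequently $f>8.05$, $\nu>2.62$, $\mu>0.48$ and $k_0>50$. These bounds give $\gamma<\mu$ and $L<4.3<4.4<L_*$, so (H2) holds.

Finally, $\Delta<0$ at $E=1$ and $\Delta=f>\Gamma$ at $E=1/2$, so (4) has a root. $\square$

For the $(10,10)$ tube, Eqs. (2) and (4) give $r=1.646$ Å, $\eta=66.06^\circ$ and $\Gamma=0.254$ eV. The limiting strain is 0.251 and the force is 173 nN. With the wall thickness of 3.4 Å used in Ref. [1], this is a nominal stress of 122 GPa, and (22) gives a Young's modulus of 0.93 TPa at zero load. The load maximum lies about 0.005 further in strain.

The radial vibration under strain is contained in the same formulas. In a fully symmetric motion at fixed length, $U=c^2T$ and $X=-s^2T$. Hence $Q=k_0A^2+k_TT^2$, with $k_T=f-\Delta c^4+Js^4$. The polygonal cross section gives a squared displacement per atom of $r^2s^2(A^2+T^2+2AT\cos\psi)/4\sin^2\psi$. With $m_C$ the atomic mass, the angular frequency $\Omega$ of the breathing mode is the lower root of

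$$
(k_0-\varpi)(k_T-\varpi)=\varpi^2\cos^2\psi,\qquad \varpi=\frac{m_Cr^2s^2\Omega^2}{4\sin^2\psi}.\tag{23}
$$

For the $(10,10)$ tube, $\Omega/2\pi$ is 5.10 THz at zero load and 4.26 THz at the limit of stability.

---

Compression is governed by a different scale. Let $v$ and $w$ be $C^3$ near $r_0$ and $2\pi/3$, with $v'(r_0)=0$. Put $\sigma=-w'(2\pi/3)$ and assume that

$$
0\le2\sqrt3\,\sigma<\min\{w''(2\pi/3),\,3r_0^2v''(r_0)\}.
$$

This is (H1) for the unloaded flat sheet. The case $\sigma=0$ is that of Refs. [5,7,9]. A prestress $\sigma>0$ gives the flat sheet a bending stiffness, as in bond-order potentials [10]. Define

$$
F_*=\min(n^{-2},n^2/N^2)\quad(\sigma=0),\qquad F_*=\min(n^{-1},n^2/N^2)\quad(\sigma>0).
$$

**Theorem 2.** *There are positive constants $c_1,C_1,n_0$, depending only on $v$ and $w$, with the following property. For $N\ge n\ge n_0$, the symmetric tube is stable for $-c_1F_*\le F\le0$ and unstable at $F=-C_1F_*$.*

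By (22), the critical strain has the same order.

*Proof.* Constants implied by $\lesssim$ and $\asymp$ depend only on $v$ and $w$. The implicit function theorem solves (2) for small $F$ and $\psi$. If $\sigma>0$, then $\mu\asymp1$. If $\sigma=0$, linearization gives $\mu=(2k\psi^2+f)/9+o(\psi^2+|f|)$. Set $\mu_n=1$ or $\mu_n=\psi^2$, respectively. Then $\mu\lesssim\mu_n$ for small $F\le0$, and $\mu\asymp\mu_n$ for $|F|\le c_1F_*$ if $c_1$ is small.

We prove stability first. Put

$$
\mathcal E=A^2+|u|^2+|u'|^2+|x|^2+|d|^2,\qquad S=\mathcal E+|p|^2,\qquad \Theta=|\tau|^2+|u'-y|^2+|\chi|^2 .
$$

Estimate (18), applied to $Q-f\Theta$, gives

$$
Q\ge c_2(\mathcal E+\mu_n|p|^2)-|f|\Theta
$$

for some $c_2>0$. We claim the Korn-type inequality

$$
\Theta\lesssim\psi^{-1}\sqrt{\mathcal ES}+(N\psi)^2\mathcal E+S .\tag{24}
$$

Its right side is $\lesssim(\mathcal E+\mu_n|p|^2)/F_*$, so (24) and the Lemma imply stability.

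For $\kappa=0$, (24) follows from $T'=\Xi=0$. Let $\kappa\ne0$, and write $\kappa$ for $|\kappa|$, so that $\Lambda\asymp\kappa+\omega$. By (7), the quantities $A,U,U',X,T$ and $\kappa T'$ are all $O(\sqrt{\mathcal E})$. For $q\ge1$, (13) gives $|\Phi_0|+|\Phi|\lesssim\sqrt S/\Lambda$. For $q=0$, (16) gives $\kappa|\Phi|\lesssim\sqrt S+\psi|T'|$. Eliminating $B$ between (10) and $\mathrm{Re}\,d$ gives $|T'|\lesssim\Lambda\sqrt{\mathcal E}/\kappa+\psi\kappa|\Phi|$. Together with the expression for $\mathrm{Re}\,p$, these bounds show that for all $q$

$$
\kappa|\Phi|+\kappa|\Xi|\lesssim\sqrt S,\qquad |T'|\lesssim\Lambda\sqrt{\mathcal E}/\kappa+\psi\sqrt S .
$$

It remains to estimate $V=|T'|+|\Xi|$. For $\omega\le\pi/4$, solving (8) for $\Xi$ gives

$$
V\lesssim\frac{\Lambda^2}{\kappa\psi}\sqrt{\mathcal E}+\sqrt S .\tag{25}
$$

Except when $q=1$ and $\kappa<\psi$, we also have

$$
V\lesssim\frac{\kappa}{\Lambda^2}\sqrt S .\tag{26}
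$$

For $\kappa\ge\omega$ this follows from $\kappa V\lesssim\sqrt S$. For $\kappa<\omega$ and $q\ge2$, regard (8) and (9) as a linear system for $T'$ and $\Xi$. Its matrix is symmetric, with eigenvalues $\cos\kappa\sin(\omega\pm\psi)\asymp\Lambda$. Its right side is $O(\kappa\sqrt S/\Lambda)$, which proves (26).

The product of (25) and (26) gives (24). For $\omega>\pi/4$, (26) alone suffices. In the exceptional case, (25) suffices because $\kappa\ge\pi/2N$.

Instability follows from two test waves. For the first, take $q=0$, $\Xi=1$, $A=-\sin\psi/\sin\kappa$, and all other amplitudes zero. This satisfies (8)–(10), and

$$
Q=f\cos^2\kappa+k_0\frac{\sin^2\psi}{\sin^2\kappa}+\alpha\sin^2\psi+\mu t^2\sin^2\kappa .
$$

Since $N\ge n$, we may choose $\kappa\asymp1$ if $\sigma=0$ and $\kappa\asymp\sqrt\psi$ if $\sigma>0$. Then $Q\le f/2+Cn^{-2}$ or $Q\le f/2+Cn^{-1}$, respectively.

For the second, take $q=1$, $\kappa=\pi/2N$, $Y=B=-1$, $A=U'=X=0$ and $\Phi=\Phi_0$. Equation (10) gives $U=O(n/N)$. The sum of (8) and (9) gives $\Phi=-U/(1+\lambda t\cos\kappa)$, and (8) then gives $\Xi=1+O(n^2/N^2)$. By (7) and (12), $S$ and $M$ are both $O(n^2/N^2)$. Since $T'=1$, we find $Q\le f+Cn^2/N^2$. One of the two waves has $Q<0$ at $F=-C_1F_*$ if $C_1$ is large. $\square$

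---

The armchair tube is thus stable in tension up to the length-independent limit (4), while its range in compression shrinks to zero as the radius grows. This establishes, within the model (1), the asymmetry observed in Ref. [1]. The results compare with earlier work as follows.

- Friedrich, Mainini, Piovano and Stefanelli [5] treat zigzag tubes above an unspecified width and below an unspecified stretch. For armchair tubes, the analytical result of Ref. [7] concerns zero stretch and restricted perturbations. Theorem 1 allows all perturbations and reaches the sharp endpoint at finite strain. The Corollary covers the $(10,10)$ tube itself.
- Symmetric stress–strain curves and elastic constants of this model were obtained in Refs. [3,4]. Equations (22) and (23) are calculations of the same kind. Theorem 1 determines how much of such a curve is stable, and shows that its maximum is not reached. The difference in strain is small for the parameters above, but the mode of failure is different.
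- Bifurcations of stretched tubes have been studied numerically, both atomistically [11] and in continuum theories built on interatomic potentials [12,13]. Buckling in tension through shear is known for rods [14]. I know of no earlier derivation of (4), or proof that no other wave becomes soft before it.
- The $1/n$ law for $\sigma>0$ and the Euler law are those expected from shell theory [15], which has been justified from continuum elasticity by Korn inequalities [16]. Theorem 2 derives their orders from the atomic energy. It also shows that the $1/n$ law fails for force fields with $\sigma=0$. It does not determine the prefactors.

All statements concern local stability of defect-free armchair tubes at zero temperature, for the energy (1). The numerical values are evaluations of the formulas above for one force field, and they do not replace the tight-binding values of Ref. [1]. Thermal activation can break a tube earlier, and other interactions can change the order of the instabilities. For example, a first-principles model of flat graphene under uniaxial stretch finds a longitudinal instability first [17].
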